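\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hc}{\mathbf{c}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\inprod}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\snorm}[1]{\norm{#1}_{\mathrm{S}}}
\newcommand{\cbnorm}[1]{\norm{#1}_{cb}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Radial multipliers in real rank one]{Radial multipliers on simple Lie groups of real rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
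Let $G$ be a connected simple Lie group of real rank one with finite center, and let $K$ be a maximal compact subgroup. We determine all $K$-bi-invariant completely bounded multipliers of the Fourier algebra of $G$. They are characterized by the trace class property of an explicit operator of Hankel type, and they are exactly the absolutely convergent integrals of spherical functions. We also compute the completely bounded norm of every spherical function, up to a factor that depends only on $G$. This is the archimedean counterpart of the theorem of Haagerup, Steenstrup and Szwarc on homogeneous trees. The norms of the spherical functions had been found by Steenstrup in the case $G=\mathrm{SO}_0(n,1)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected simple Lie group of real rank one with finite center. It is locally isomorphic to $\mathrm{SO}_0(n,1)$, $\mathrm{SU}(n,1)$, $\mathrm{Sp}(n,1)$ or $F_{4(-20)}$. Let $X=G/K$ be its symmetric space, with distance $d$ and base point $o$. We call a continuous function $\varphi:[0,\infty)\to\IC$ a \emph{radial multiplier} if $g\mapsto\varphi(d(o,go))$ is a completely bounded multiplier of the Fourier algebra $A(G)$, and we write $\cbnorm{\varphi}$ for its norm. By \cite{BF}, this is the Schur multiplier norm of the kernel $\varphi(d(x,y))$ on $X\times X$.

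When $X$ is replaced by a homogeneous tree, radial multipliers are completely understood. Haagerup, Steenstrup and Szwarc \cite{HSS} proved that they are the functions for which the Hankel matrix $(\varphi(i+j)-\varphi(i+j+2))_{i,j}$ is trace class. This describes the bi-invariant multipliers of $\mathrm{PGL}_2(\mathbb{Q}_p)$. Trace class conditions of this kind were later obtained for free products by Haagerup and M\"oller \cite{HM}, and for products of trees by Vergara \cite{Ve}. Building on work of Ozawa \cite{Oz}, Mei and de la Salle \cite{MS} gave a sufficient condition on every hyperbolic graph of bounded degree.

For Lie groups, the known results concern particular functions. The spherical functions $\varphi_s$ with $s$ in the open critical strip $\abs{\re s}<\rho$ are radial multipliers, by work of De Canni\`ere and Haagerup \cite{DH} and of Cowling \cite{Co}. Bounds for the underlying uniformly bounded representations are given in \cite{ACD}. Cowling and Haagerup \cite{CH} used radial multipliers to compute the weak amenability constant of $G$. Steenstrup \cite{St} computed $\cbnorm{\varphi_s}$ for $\mathrm{SO}_0(n,1)$, and showed for the other groups that these norms are unbounded in the strip. To our knowledge, there was no description of all radial multipliers on the rank one groups, and the order of magnitude of $\cbnorm{\varphi_s}$ throughout the strip was not known outside the real hyperbolic case.

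This paper solves both problems. The criterion is stated in terms of the dual Abel transform $W$. This is a classical injective integral operator on even continuous functions, which sends $\cosh(s\,\cdot)$ to $\varphi_s$; see \eqref{eq:W}. For instance, $\varphi=Wf$ means $f=(\varphi\sinh)'$ on real hyperbolic $3$-space. Given an even continuous function $f$ on $\IR$, put
\begin{equation}\label{eq:g}
g(u)=\rho^2\int_0^u(u-v)f(v)\,dv-f(u)+f(0),
\end{equation}
and let $H_f$ be the integral operator on $L^2(0,\infty)$ with kernel
\begin{equation}\label{eq:H}
H_f(\tau,\tau')=2\rho\,e^{-\rho(\tau+\tau')}\bigl(g(\tau+\tau')-g(\tau-\tau')\bigr).
\end{equation}
For $s=\sigma+it$ in the strip $\Sigma=\{\abs{\re s}<\rho\}$, put
\begin{equation}\label{eq:omega}
\omega(s)=\frac{\rho^2\,\abs{\rho^2-s^2}}{(\rho^2-\sigma^2)(\rho^2+t^2)}.
\end{equation}

\begin{theorem}[see theorems \ref{thm:main} and \ref{thm:sph}]\label{thm:intro}
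For a continuous function $\varphi$ on $[0,\infty)$, the following are equivalent.
\begin{itemize}
\item $\varphi$ is a radial multiplier.
\item $\varphi=Wf$ for an even continuous function $f$ such that $H_f$ is trace class.
\item $\varphi=c+\int_\Sigma\varphi_s\,d\mu(s)$ for a constant $c$ and a complex measure $\mu$ with $\int_\Sigma\omega\,d\abs{\mu}<\infty$.
\end{itemize}
There is a constant $C$, depending only on $X$, such that for all such $\varphi$ and all $s\in\Sigma$,
\[
\norm{H_f}_1\leq\cbnorm{\varphi}\leq C\bigl(\abs{\varphi(0)}+\norm{H_f}_1\bigr),
\qquad
\omega(s)\leq\cbnorm{\varphi_s}\leq C\,\omega(s).
\]
\end{theorem}

We do not determine the best constant $C$. Apart from a change of scale, the condition on $f$ does not involve $G$. So the spaces of radial multipliers of all rank one groups are canonically isomorphic (theorem \ref{thm:change}), although some of these groups have property (T) and others do not.

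The proof has two halves. On a tree, the Hankel matrix comes from the shift towards a fixed end. On $X$ we use the wave equation instead. Given a factorization $\varphi(d(x,y))=\inprod{\xi(x)}{\eta(y)}$, we take the bounded functions $\xi$ and $\eta$ as initial velocities of two waves. An energy identity in the spirit of Morawetz \cite{Mo} shows that the damped gradients of these waves along horospheres are square integrable in time, after averaging over space. Their inner product is the kernel of $H_f$. The average is an invariant mean on the solvable group $NA$. The use of the amenability of $NA$ in this subject goes back to \cite{CH}.

In the other direction, we decompose $H_f$ into rank one operators, following the theorems of Peller \cite{Pe} and of Coifman and Rochberg \cite{CR} on trace class Hankel operators. This reduces the problem to a sharp upper bound for $\cbnorm{\varphi_s}$. As in \cite{BP,Oz}, we cut the kernel according to the height at which two rays towards a boundary point come together. Up to a negligible error, each local piece has rank $O(\abs{s}^{D-1})$ and entries of size $O(\abs{s}^{-(D-1)/2})$ for large $\abs{s}$, where $D=\dim X$. John's theorem then bounds its Schur norm uniformly in $s$.

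\section{Preliminaries and Notation}

We always write $s=\sigma+it$ with $\sigma,t$ real. The letter $C$ denotes constants that depend only on $X$ and on auxiliary choices that are fixed in advance. They never depend on $s$ or $\varphi$. If $\psi(u)=\int_\IR e^{itu}\hat\psi(t)\,dt$, we write $\norm{\psi}_A=\lVert\hat\psi\rVert_1$. This norm is submultiplicative and invariant under dilations and modulations. It satisfies
\begin{equation}\label{eq:A}
\norm{a\ast b}_A\leq\norm{a}_2\norm{b}_2,\qquad \norm{a\ast b}_A\leq\norm{a}_1\norm{b}_A.
\end{equation}

\subsection{Schur multipliers}
The Schur norm $\snorm{k}$ of a kernel $k:U\times V\to\IC$ is the infimum of $\sup_x\norm{\xi(x)}\,\sup_y\norm{\eta(y)}$ over all factorizations $k(x,y)=\inprod{\xi(x)}{\eta(y)}$ in a Hilbert space. It dominates $\sup\abs{k}$, it is submultiplicative for pointwise products, and it is the supremum of the Schur norms of the finite submatrices; see \cite[chapter 5]{Pi}. The Schur norm of a block diagonal kernel is the supremum of the norms of its blocks. Taking direct sums of factorizations gives
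\begin{equation}\label{eq:sum}
\Bigl\lVert\sum_j a_j(x)a_j(y)k_j(x,y)\Bigr\rVert_{\mathrm S}\leq\sup_j\snorm{k_j}\ \sup_x\sum_j\abs{a_j(x)}^2.
\end{equation}
The next estimate is well known; see for example \cite{LMSS}.

\begin{lemma}\label{lem:john}
A bounded kernel $k$ of rank $r$ satisfies $\snorm{k}\leq\sqrt r\,\sup\abs{k}$.
\end{lemma}
\begin{proof}
The rows of $k$ span an $r$-dimensional subspace of $\ell^\infty(V)$. By John's theorem it carries a Hilbert norm $\abs{\cdot}$ with $\norm{e}_\infty\leq\abs{e}\leq\sqrt r\norm{e}_\infty$. Let $\xi(x)$ be the row $k(x,\cdot)$, and let $\eta(y)$ represent evaluation at $y$.
\end{proof}

\subsection{Symmetric spaces}
Our references for this subsection and the next are \cite[chapter IV]{He} and \cite{ADY}. Write $G=NAK$. For the four families of groups, let $(p,q)$ be $(0,n-1)$, $(2n-2,1)$, $(4n-4,3)$ and $(8,7)$ respectively. We scale the metric so that the minimum of the sectional curvature is $-1$. The curvature is then at most $-\frac14$, and
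\[
D=\dim X=p+q+1,\qquad \rho=\frac p4+\frac q2 .
\]
We identify $X$ with the solvable group $NA$. There is a left invariant orthonormal frame $E_0,\ldots,E_{D-1}$ such that
\begin{equation}\label{eq:frame}
[E_0,E_i]=\kappa_iE_i\quad(i\geq1),\qquad \Delta=\sum_{i=0}^{D-1}E_i^2-2\rho E_0 .
\end{equation}
Here $\Delta$ is the Laplace--Beltrami operator, $p$ of the numbers $\kappa_i$ equal $\frac12$, and the other $q$ equal $1$. In particular $\sum_{i\geq1}\kappa_i=2\rho$.

Put $\abs{x}=d(o,x)$. The boundary $\partial X$ is identified with the unit sphere of $T_oX$, and $d\zeta$ is its $K$-invariant probability measure. For $\zeta\in\partial X$, let
\[
b(x,\zeta)=\lim_{x'\to\zeta}\bigl(d(o,x')-d(x,x')\bigr).
\]
This function is smooth on $X\times\partial X$, and $\abs{b(x,\zeta)}\leq\abs{x}$. Let $\zeta_\infty$ be the boundary point fixed by $NA$. Its complement is a smooth copy of $N$, with coordinates $(Y,Z)\in\IR^p\times\IR^q$. If $x$ lies on the ray from $o$ to $\zeta_\infty$ and $\abs{x}=r$, the formula for the Poisson kernel gives
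\[
e^{\abs{x}+b(x,\zeta)}=\frac{(1+\abs{Y}^2/4)^2+\abs{Z}^2}{(1+e^{-r}\abs{Y}^2/4)^2+e^{-2r}\abs{Z}^2}.
\]
This is positive and smooth in $(Y,Z,e^{-r})\in\IR^p\times\IR^q\times[0,1]$. The compact group $K$ acts smoothly and transitively on $\partial X$, so we obtain the following.

\begin{lemma}\label{lem:smooth}
Fix $\theta>0$. The function $\abs{x}+b(x,\zeta)$ and each of its derivatives in $\zeta$ are bounded on the set of pairs $(x,\zeta)$ that make an angle at least $\theta$ at $o$.
\end{lemma}

\subsection{Spherical functions}
The spherical functions are $\varphi_s(\abs{x})=\int_{\partial X}e^{(\rho+s)b(x,\zeta)}d\zeta$. They satisfy $\varphi_s=\varphi_{-s}$, $\varphi_\rho=1$ and $\Delta\varphi_s=(s^2-\rho^2)\varphi_s$. For $s\in\Sigma$ they are bounded by $1$ and vanish at infinity. We have the addition formula
\begin{equation}\label{eq:add}
\varphi_s(d(x,y))=\int_{\partial X}e^{(\rho+s)b(x,\zeta)}e^{(\rho-s)b(y,\zeta)}\,d\zeta .
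\end{equation}
It shows that $\cbnorm{\varphi_{it}}=1$ for real $t$. The dual Abel transform of an even continuous function $f$ is
\begin{equation}\label{eq:W}
Wf(\abs{x})=\int_{\partial X}f(b(x,\zeta))\,e^{\rho b(x,\zeta)}\,d\zeta .
\end{equation}
Thus $W\cosh(s\,\cdot)=\varphi_s$, and $Wf(r)$ depends only on the restriction of $f$ to $[-r,r]$.

\begin{lemma}\label{lem:W}
If $Wf=0$ on $[0,R]$ with $R>0$, then $f=0$ on $[-R,R]$. Every radial multiplier $\varphi$ is of the form $Wf$ for a unique even continuous $f$. Moreover, for each $R$ there is a finite complex measure $\nu_R$ on $\IR$ such that
\[
\varphi=\int\varphi_{it}\,d\nu_R(t)\ \text{ on }[0,R],\qquad f(u)=\int\cos(tu)\,d\nu_R(t)\ \text{ on }[-R,R].
\]
\end{lemma}
\begin{proof}
For a radial function $\chi\in C_c^\infty(X)$ we have $\int_X\chi\,Wf=\int_\IR f\,\mathcal A\chi$, where $\mathcal A$ is the Abel transform. By the Paley--Wiener theorem, every even smooth function supported in $[-R,R]$ equals $\mathcal A\chi$ for some $\chi$ supported in the closed ball of radius $R$. This proves the first claim.

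Multiply $\varphi$ by a smooth radial cutoff that equals $1$ on $[0,R]$. Since $C_c^\infty(G)\subset A(G)$, the product is a bi-invariant element of $A(G)$. By the Plancherel theorem on $X$, it has the form $\int\varphi_{it}\,d\nu_R(t)$ with $\nu_R$ finite. The function $f_R(u)=\int\cos(tu)\,d\nu_R(t)$ satisfies $Wf_R=\varphi$ on $[0,R]$. By the first claim, the restrictions of the $f_R$ to $[-R,R]$ are compatible, so they define $f$.
\end{proof}

The following bounds are standard. We include the proof because uniformity in $s$ matters.

\begin{lemma}\label{lem:point}
Let $\rho/2\leq\sigma\leq3\rho/2$. Then
\[
\varphi_\sigma(r)\leq Ce^{(\sigma-\rho)r}\quad(r\geq0),\qquad
\abs{\varphi_s(r)}\leq C(1+\abs{s})^{-\frac{D-1}{2}}e^{(\sigma-\rho)r}\quad(r\geq1).
\]
\end{lemma}
\begin{proof}
Recall Harish-Chandra's function
\[
\hc(s)=\frac{2^{2\rho-2s}\,\Gamma(D/2)\,\Gamma(2s)}{\Gamma(s+\rho)\,\Gamma(s+\frac p4+\frac12)}.
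\]
For $\abs{x}=r$ we have $e^{(\rho-\sigma)r}\varphi_\sigma(r)=\int e^{(\rho-\sigma)(r+b(x,\zeta))}d\zeta$. This is nonincreasing in $\sigma$. For $\sigma=\rho/2$ it converges to $\hc(\rho/2)$ as $r\to\infty$. This gives the first estimate, and also the second one when $\abs{t}\leq1$.

For $\abs{t}\geq1$, use the expansion $\varphi_s=\hc(s)\Phi_s+\hc(-s)\Phi_{-s}$, where
\[
\Phi_s(r)=e^{(s-\rho)r}\sum_{k\geq0}\gamma_k(s)e^{-kr},\qquad\gamma_0=1.
\]
The radial part of $\Delta$ is $\partial_r^2+(2\rho+\sum_{l\geq1}a_le^{-lr})\partial_r$ with $a_l=p+q+(-1)^lq$. Hence
\[
k(k-2s)\gamma_k(s)=-\sum_{j<k}a_{k-j}(s-\rho-j)\gamma_j(s).
\]
In our range, $k+\abs{s}\leq C\abs{k\mp2s}$. So $\abs{\gamma_k(\pm s)}\leq\frac Ck\sum_{j<k}\abs{\gamma_j(\pm s)}$, and these coefficients grow at most polynomially in $k$, uniformly in $s$. Thus $\abs{\Phi_{\pm s}(r)}\leq Ce^{(\sigma-\rho)r}$ for $r\geq1$. Stirling's formula gives $\abs{\hc(\pm s)}\leq C\abs{t}^{-(p+q)/2}$, which finishes the proof.
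\end{proof}

\section{The Hankel operator of a radial multiplier}\label{sect:hankel}

In this section we show that $H_f$ is trace class whenever $Wf$ is a radial multiplier. We start with the operators that correspond to spherical functions.

\begin{lemma}\label{lem:rankone}
For $f=\cosh(s\,\cdot)$ we have
\begin{equation}\label{eq:rankone}
H_f(\tau,\tau')=4\rho(\rho^2-s^2)\,k_s(\tau)k_s(\tau'),\qquad k_s(\tau)=e^{-\rho\tau}\,\frac{\sinh(s\tau)}{s}.
\end{equation}
If $s\in\Sigma$, then $\norm{H_f}_1=\omega(s)\geq1$.
\end{lemma}
\begin{proof}
All formulas are extended to $s=0$ by continuity. Here $g(u)=(\rho^2-s^2)(\cosh(su)-1)/s^2$, which gives \eqref{eq:rankone}. Since $2\abs{\sinh(s\tau)}^2=\cosh(2\sigma\tau)-\cos(2t\tau)$, we get
\[
\norm{k_s}_2^2=\frac{\rho}{4(\rho^2-\sigma^2)(\rho^2+t^2)}.
\]
So the trace norm is $\omega(s)$. Finally,
\[
\rho^2\abs{\rho^2-s^2}\geq\rho^2(\rho^2-\sigma^2+t^2)\geq(\rho^2-\sigma^2)(\rho^2+t^2).\qedhere
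\]
\end{proof}

The group $NA$ is amenable, so there is a right invariant mean $M$ on the bounded continuous functions on $X=NA$. Let $\cH$ be a Hilbert space. We call a smooth function $v:X\to\cH$ \emph{tame} if $v$ and all its iterated derivatives along the $E_i$ are bounded. On tame functions we use the semi-inner product
\[
\inprod{v}{v'}_M=M\bigl(x\mapsto\inprod{v(x)}{v'(x)}\bigr).
\]
For a tame scalar function $F$, the function $E_iF$ is the uniform limit of $(F(\,\cdot\,\exp(\varepsilon E_i))-F)/\varepsilon$. Therefore $M(E_iF)=0$. It follows that all of $E_0,\ldots,E_{D-1}$ are skew-symmetric for $\inprod{\cdot}{\cdot}_M$.

\begin{lemma}\label{lem:energy}
Let $u:[0,\infty)\times X\to\cH$ be smooth. Assume that $u$ and its iterated derivatives along $\partial_\tau$ and the $E_i$ are bounded on every set $[0,\tau_0]\times X$. Suppose that
\[
\partial_\tau^2u=(\Delta+\rho^2)u,\qquad u(0)=0.
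\]
Then
\[
\int_0^\infty e^{-2\rho\tau}\sum_{i=1}^{D-1}2(2\rho+\kappa_i)\norm{E_iu(\tau)}_M^2\,d\tau\leq\norm{\partial_\tau u(0)}_M^2 .
\]
\end{lemma}
\begin{proof}
The function $v=e^{-\rho\tau}u$ satisfies $\partial_\tau^2v+2\rho\,\partial_\tau v=\Delta v$. Put
\[
v_0=\partial_\tau v+2\rho v-E_0v,\qquad v_i=E_iv\quad(i\geq1).
\]
The two identities in \eqref{eq:frame} give
\begin{align*}
\partial_\tau v_0&=\Delta v-E_0\partial_\tau v=-E_0v_0+\sum_{i\geq1}E_iv_i,\\
\partial_\tau v_i&=E_i(v_0-2\rho v+E_0v)=E_iv_0+E_0v_i-(2\rho+\kappa_i)v_i .
\end{align*}
These derivatives exist in the supremum norm. Pair the equations with $v_0$ and $v_i$, add them and take real parts. By skew-symmetry the terms with $E_0$ vanish and the terms with $E_i$ cancel. We are left with
\[
\frac{d}{d\tau}\sum_{i\geq0}\norm{v_i}_M^2=-2\sum_{i\geq1}(2\rho+\kappa_i)\norm{v_i}_M^2 .
\]
At $\tau=0$ we have $v_0=\partial_\tau u(0)$ and $v_i=0$ for $i\geq1$. Integrating in $\tau$ proves the lemma.
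\end{proof}

\begin{proposition}\label{prop:nec}
If $\varphi=Wf$ is a radial multiplier, then $\norm{H_f}_1\leq\cbnorm{\varphi}$.
\end{proposition}
\begin{proof}
Write $\varphi(d(x,y))=\inprod{\xi(x)}{\eta(y)}$ with $\norm{\xi(x)}\leq a$ and $\norm{\eta(y)}\leq a'$. Project $\xi$ onto the closed span of the values of $\eta$, and then project $\eta$ onto the closed span of the values of the new $\xi$. After this, both functions are weakly continuous.

Let $\chi$ be a smooth radial probability density supported in the ball of radius $\varepsilon\leq1$. Let $\chi_\tau$ solve $\partial_\tau^2\chi_\tau=(\Delta+\rho^2)\chi_\tau$ with initial value $0$ and initial velocity $\chi$. Then $\chi_\tau$ is real, radial and smooth. By finite propagation speed it is supported in the ball of radius $\tau+\varepsilon$. Its spherical transform is
\[
\int_X\chi_\tau\varphi_{it}=\tilde\chi(t)\,\frac{\sin(t\tau)}{t},\qquad\text{where }\tilde\chi(t)=\int_X\chi\varphi_{it}.
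\]
Define
\[
u(\tau,x)=\int_X\chi_\tau(d(x,x'))\,\xi(x')\,dx',\qquad u'(\tau,y)=\int_X\chi_\tau(d(y,y'))\,\eta(y')\,dy'.
\]
The $E_i$ are left invariant. So the $L^1$ norm in $x'$ of any iterated derivative of $\chi_\tau(d(x,x'))$ along $\partial_\tau$ and the $E_i$ is independent of $x$. Hence lemma \ref{lem:energy} applies to $u$ and $u'$, whose initial velocities are bounded by $a$ and $a'$. Consider the kernel
\[
H^\varepsilon(\tau,\tau')=e^{-\rho(\tau+\tau')}\sum_{i\geq1}2(2\rho+\kappa_i)\inprod{E_iu(\tau)}{E_iu'(\tau')}_M .
\]
By the lemma, it is the kernel of a product of two Hilbert--Schmidt operators, and $\norm{H^\varepsilon}_1\leq aa'$.

We now compute this kernel. Take $R\geq\tau+\tau'+3$ and let $\nu_R$ be as in lemma \ref{lem:W}. For $d(x,y)\leq1$, the inner product $\inprod{u(\tau,x)}{u'(\tau',y)}$ involves only the values of $\varphi$ on $[0,R]$. Radial convolution multiplies $\varphi_{it}$ by the spherical transform. Therefore
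\[
\inprod{u(\tau,x)}{u'(\tau',y)}=\int\tilde\chi(t)^2\,\frac{\sin(t\tau)\sin(t\tau')}{t^2}\,\varphi_{it}(d(x,y))\,d\nu_R(t).
\]
We may differentiate under the integral because $\tilde\chi$ decreases rapidly. Apply $E_i$ to $\varphi_{it}(d(x,y))$ in both variables and then put $y=x$. Computing along the geodesic through $x$ in the direction $E_i$, we find $-\varphi_{it}''(0)=(\rho^2+t^2)/D$. This does not depend on $x$ or $i$. Since $\sum_{i\geq1}2(2\rho+\kappa_i)=4\rho D$, we obtain
\[
H^\varepsilon(\tau,\tau')=\int\tilde\chi(t)^2\,4\rho(\rho^2+t^2)\,k_{it}(\tau)k_{it}(\tau')\,d\nu_R(t).
\]
As $\varepsilon\to0$, we have $\tilde\chi(t)\to1$ and $\abs{\tilde\chi(t)}\leq1$. Moreover $(\rho^2+t^2)\abs{k_{it}(\tau)k_{it}(\tau')}\leq\rho^2\tau\tau'+1$. By \eqref{eq:rankone} and lemma \ref{lem:W}, the kernels $H^\varepsilon$ converge pointwise and locally boundedly to the kernel of $H_f$. The trace norm is lower semicontinuous for weak operator convergence, so $\norm{H_f}_1\leq aa'$.
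\end{proof}

\section{Proof of the Main Result}\label{sect:main}

We restate the characterization, with an additional condition of Besov type. Fix $w\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\IZ}w(2^{-j}u)=1$ for $u>0$. Put $w_j(u)=w(2^{-j}u)$ for $j\geq1$ and $w_0(u)=1-\sum_{j\geq1}w_j(\abs{u})$. With $g$ as in \eqref{eq:g}, write
\[
\tilde g(u)=e^{-\rho u}g(u)1_{[0,\infty)}(u),\qquad B(f)=\norm{w_0g}_A+\sum_{j\geq1}2^j\norm{w_j\tilde g}_A .
\]

\begin{theorem}[see theorem \ref{thm:intro}]\label{thm:main}
For a continuous function $\varphi$ on $[0,\infty)$, the following are equivalent.
\begin{enumerate}
\item $\varphi$ is a radial multiplier.
\item $\varphi=Wf$ for an even continuous $f$ such that $H_f$ is trace class.
\item $\varphi=Wf$ for an even continuous $f$ with $B(f)<\infty$.
\item $\varphi=c+\int_\Sigma\varphi_s\,d\mu(s)$ for some $c\in\IC$ and some complex measure $\mu$ with $\int\omega\,d\abs{\mu}<\infty$.
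\end{enumerate}
In that case $c=\lim_{r\to\infty}\varphi(r)$ and $\norm{H_f}_1\leq\cbnorm{\varphi}$. The quantities
\[
\cbnorm{\varphi},\qquad\abs{\varphi(0)}+\norm{H_f}_1,\qquad\abs{\varphi(0)}+B(f),\qquad\abs{c}+\inf_\mu\int\omega\,d\abs{\mu}
\]
are equivalent, with constants that depend only on $X$.
\end{theorem}

The first two lemmas decompose $f$. The next three estimate the spherical functions.

\begin{lemma}\label{lem:besov}
If $H_f$ is trace class, then $B(f)\leq C\norm{H_f}_1$.
\end{lemma}
\begin{proof}
Write $H=H_f$. The trace of a trace class operator with a continuous compactly supported kernel is the integral over the diagonal \cite{Br}. Multiplying $H$ on both sides by compactly supported continuous functions of modulus at most $1$, we deduce that $\int\abs{H(\tau,\tau)}d\tau\leq\norm{H}_1$. Since $g(0)=0$, this says that
\begin{equation}\label{eq:L1}
\rho\norm{\tilde g}_1\leq\norm{H}_1 .
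\end{equation}

Fix $\alpha\in C_c^\infty(\frac18,\frac14)$ with integral $1$. Let $j\geq1$ and $R=2^j$. Let $H_j$ be the block of $H$ with $\tau\in[R/4,2R]$ and $\tau'\in[R/8,R/4]$. For $u\in[R/2,2R]$, formula \eqref{eq:H} gives
\[
\frac1{2\rho}\int\alpha(\tau/R)\,H_j(u-\tau,\tau)\,d\tau=R\,\tilde g(u)-\int\alpha(\tau/R)\,e^{-2\rho\tau}\,\tilde g(u-2\tau)\,d\tau .
\]
Insert a Schmidt decomposition of $H_j$. The left hand side becomes a sum of convolutions of $L^2$ functions. By \eqref{eq:A}, it agrees on $[R/2,2R]$ with a function of $A$-norm at most $C\norm{H_j}_1$. The last integral is the convolution of $\tilde g$ with $v\mapsto\frac12\alpha(v/2R)e^{-\rho v}$. This function has Sobolev $H^1$-norm, and hence $A$-norm, at most $C\sqrt R\,e^{-\rho R/4}$. Multiplying by $w_j$ and using \eqref{eq:A} and \eqref{eq:L1}, we get
\[
R\norm{w_j\tilde g}_A\leq C\norm{H_j}_1+C\sqrt R\,e^{-\rho R/4}\norm{H}_1 .
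\]
When $j$ runs through a residue class modulo $3$, the blocks $H_j$ have essentially disjoint rows and essentially disjoint columns. So $\sum_j\norm{H_j}_1\leq3\norm{H}_1$, and the terms of $B(f)$ with $j\geq1$ have the required bound.

The kernel $k(\tau,\tau')=g(\tau+\tau')-g(\tau-\tau')$ is odd in $\tau$. Its restriction to $[-3,3]\times[0,1]$ therefore has trace norm at most $C\norm{H}_1$. For $\abs{u}\leq2$,
\[
\int\alpha(\tau)\,k(u-\tau,\tau)\,d\tau=g(u)-\int\alpha(\tau)\,g(u-2\tau)\,d\tau .
\]
The same argument now gives $\norm{w_0g}_A\leq C\norm{H}_1$.
\end{proof}

\begin{l&#101;mma}\label{lem:atoms}
If $B(f)<\infty$, then $Wf=c+\int_\Sigma\varphi_s\,d\mu(s)$ with
\[
\abs{c}+\int\omega\,d\abs{\mu}\leq C\bigl(\abs{f(0)}+B(f)\bigr).
\]
\end{lemma}
\begin{proof}
For $j\geq1$, put $\sigma_j=\rho(1-2^{-j})$ and
\[
\psi_j(u)=e^{-\sigma_ju}w_j(u)g(u)=e^{\rho2^{-j}u}w_j(u)\tilde g(u).
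\]
On the support of $w_j$, the factor $e^{\rho2^{-j}u}$ agrees with a dilate of a fixed function in $C_c^\infty(\IR)$. So $\norm{\psi_j}_A\leq C\norm{w_j\tilde g}_A$. Put also $\psi_0=w_0g$. Since $g$ is even, Fourier inversion gives, for all $u\in\IR$,
\[
g(u)=\int\cosh(itu)\,\hat\psi_0(t)\,dt+2\sum_{j\geq1}\int\cosh((\sigma_j+it)u)\,\hat\psi_j(t)\,dt .
\]
In other words, $g(u)=\int\cosh(su)\,d\lambda(s)$ for a measure $\lambda$ on $\{0\leq\sigma<\rho\}$ that satisfies $\int(\rho-\sigma)^{-1}d\abs{\lambda}\leq CB(f)$. Define $d\mu=s^2(\rho^2-s^2)^{-1}d\lambda$. We have
\[
\omega(s)\,\frac{\abs{s}^2}{\abs{\rho^2-s^2}}\leq\frac{\rho^2}{\rho^2-\sigma^2}\leq\frac{\rho}{\rho-\sigma},
\]
so $\norm{\mu}\leq\int\omega\,d\abs{\mu}\leq CB(f)$. The even continuous function $f_1(u)=\int\cosh(su)\,d\mu(s)$ satisfies
\[
\rho^2f_1-f_1''=g''=\rho^2f-f''
\]
in the sense of distributions. Hence $f-f_1=c\cosh(\rho\,\cdot)$ with $\abs{c}\leq\abs{f(0)}+\norm{\mu}$. It remains to apply $W$.
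\end{proof}

\begin{lemma}\label{lem:local}
Fix $R>0$. For $\abs{\sigma}\leq3\rho/2$, the restriction of $\varphi_s(d(x,y))$ to $\abs{x},\abs{y}\leq R$ has Schur norm at most $C$.
\end{lemma}
\begin{proof}
Take an even function $\psi\in C_c^\infty(\IR)$ that equals $1$ on $[-2R,2R]$. The $A$-norm is invariant under modulation, so $\norm{\psi\cosh(s\,\cdot)}_A\leq C$. Applying $W$, we find that $\varphi_s=\int\varphi_{it'}\,d\nu(t')$ on $[0,2R]$, with $\norm{\nu}\leq C$. Each $\varphi_{it'}$ has norm $1$.
\end{proof}

The next lemma contains the main estimate. Write
\[
z=\rho-s,\qquad\delta=\re z,\qquad\gamma(x,y)=\abs{x}+\abs{y}-d(x,y),
\]
and consider the renormalized kernel
\[
\Psi_s(x,y)=e^{z(\abs{x}+\abs{y})}\varphi_s(d(x,y)).
\]

\begin{lemma}\label{lem:sep}
Fix $L>0$. There is a finite partition $\cP$ of $X$ with the following property. If $U,V\in\cP$ and $\gamma\leq L$ at some point of $U\times V$, then
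\[
\snorm{\Psi_s|_{U\times V}}\leq C\qquad\text{whenever }\rho/2\leq\sigma\leq3\rho/2 .
\]
\end{lemma}
\begin{proof}
\textbf{step 1: the partition.} Put $R_0=L+1$. Choose $\theta>0$ such that any two points of the sphere of radius $R_0$ at angle at most $3\theta$ are at distance at most $1$. If $\abs{x},\abs{y}\geq R_0$ and $\angle_o(x,y)\leq3\theta$, it follows that $\gamma(x,y)\geq2R_0-1>L$. Because the curvature is at most $-\frac14$, there is $L'\geq2R_0$ such that $\gamma(x,y)\leq L'$ whenever $\angle_o(x,y)\geq\theta$.

Let $\cP$ consist of the ball $U_0=\{\abs{x}<R_0\}$ and of the following pieces of its complement. Cut the complement into finitely many sectors of angular diameter at most $\theta$, and cut each sector in two along the sphere of radius $L'+1$.

Let $U,V$ be as in the statement. If both are bounded, the conclusion follows from lemma \ref{lem:local}. So assume that one of them lies in $\{\abs{x}\geq L'+1\}$. Either the other one is $U_0$, or all angles between points of $U$ and points of $V$ exceed $\theta$. In both cases $0\leq\gamma\leq L'$ and $d\geq1$ on $U\times V$. Put $T=1+\abs{s}$. Lemma \ref{lem:point} gives
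\begin{equation}\label{eq:sup}
\abs{\Psi_s(x,y)}\leq CT^{-\frac{D-1}2}e^{\delta\gamma(x,y)}\leq CT^{-\frac{D-1}2}\qquad\text{on }U\times V.
\end{equation}

\textbf{step 2: approximation by a kernel of low rank.} By \eqref{eq:add}, $\Psi_s(x,y)=\int P_xQ_y\,d\zeta$, where
\[
P_x(\zeta)=e^{-2s\abs{x}}e^{(\rho+s)(\abs{x}+b(x,\zeta))},\qquad Q_y(\zeta)=e^{z(\abs{y}+b(y,\zeta))}.
\]
By lemma \ref{lem:point}, $\norm{P_x}_1=e^{\delta\abs{x}}\varphi_\sigma(\abs{x})\leq C$, and likewise $\norm{Q_y}_1\leq C$.

Fix a finite smooth partition of unity $(\vartheta_j)$ on $\partial X$, subordinate to coordinate patches of angular diameter less than $\theta/3$. For each $j$, at least one of $U$ and $V$ is either equal to $U_0$ or at angle at least $\theta/3$ from $\supp\vartheta_j$. Suppose that this holds for $V$. By lemma \ref{lem:smooth}, or by compactness if $V=U_0$, we can write
\[
\vartheta_jQ_y=a_y\,e^{-itF_y}\qquad(y\in V),
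\]
where $a_y$ is supported in $\supp\vartheta_j$, the phase $F_y$ is real, and all derivatives of $a_y$ and $F_y$ are bounded on $\supp\vartheta_j$, uniformly in $y$ and $s$.

Regard the patch as an open subset of the $(D-1)$-torus, and expand $\vartheta_jQ_y=\sum_{n\in\IZ^{D-1}}q_y(n)e^{in\cdot\zeta}$. For a suitable constant $C_0\geq1$ and $\abs{n}\geq C_0T$, the phase $(tF_y+n\cdot\zeta)/\abs{n}$ has gradient at least $\frac12$ and bounded higher derivatives on $\supp\vartheta_j$. Repeated integration by parts gives
\[
\abs{q_y(n)}\leq C\abs{n}^{-2D}\qquad(\abs{n}\geq C_0T).
\]
Now $\int\vartheta_jP_xQ_y\,d\zeta=\sum_np_x(n)q_y(n)$, where $p_x(n)$ is the integral of $P_xe^{in\cdot\zeta}$ over the patch. We have $\abs{p_x(n)}\leq C$. The terms with $\abs{n}<C_0T$ form a kernel of rank at most $CT^{D-1}$. The remaining terms have total Schur norm at most $CT^{-D}$.

If the condition on $\supp\vartheta_j$ holds for $U$, we expand $\vartheta_jP_x$ instead. The argument is the same, because $\abs{e^{-2s\abs{x}}}\leq1$.

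\textbf{step 3: conclusion.} Summing over $j$, we have $\Psi_s=k_1+k_2$ on $U\times V$, where $k_1$ has rank at most $CT^{D-1}$ and $\snorm{k_2}\leq CT^{-D}$. By \eqref{eq:sup}, $\sup\abs{k_1}\leq CT^{-(D-1)/2}$. Lemma \ref{lem:john} gives $\snorm{k_1}\leq C$.
\end{proof}

\begin{lemma}\label{lem:upper}
For all $s\in\Sigma$ we have $\cbnorm{\varphi_s}\leq C\omega(s)$.
\end{lemma}
\begin{proof}
\textbf{step 1: a decomposition by heights.} Put $h(x)=b(x,\zeta_\infty)$. For $k\geq h(x)$, let $x_k$ be the point on the ray from $x$ to $\zeta_\infty$ with $h(x_k)=k$. By convexity, $d(x_k,y_k)$ is nonincreasing in $k$. The inscribed points of the ideal triangle $(x,y,\zeta_\infty)$ on its two infinite sides have height $\frac12(h(x)+h(y)+d(x,y))$. Comparison with the plane of curvature $-\frac14$ therefore gives a constant $L_1\geq0$ such that
\begin{equation}\label{eq:merge}
d(x_k,y_k)\leq1\qquad\text{whenever }2k\geq h(x)+h(y)+d(x,y)+L_1 .
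\end{equation}

Fix a smooth function $\beta$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. It is a radial multiplier, since it defines an element of $A(G)$. For $k\in\IZ$, put
\[
\beta_k(x,y)=\begin{cases}\beta(d(x_k,y_k))&\text{if }k\geq\max(h(x),h(y)),\\ 0&\text{otherwise,}\end{cases}
\qquad m_k=\beta_k-\beta_{k-1}.
\]
Then $\snorm{\beta_k}\leq C$ and $\snorm{m_k}\leq C$. At each point $(x,y)$, only finitely many $m_k$ are nonzero, and $\sum_km_k=1$. By \eqref{eq:merge}, $m_k(x,y)\neq0$ implies
\begin{equation}\label{eq:supp}
k\geq\max(h(x),h(y)),\qquad d(x_k,y_k)\leq2,\qquad 2k-h(x)-h(y)\leq d(x,y)+L_1+2 .
\end{equation}

\textbf{step 2: the kernels}
\[
\Theta_{s,k}(x,y)=m_k(x,y)\,e^{z(2k-h(x)-h(y))}\,\varphi_s(d(x,y))
\]
\textbf{have bounded Schur norms for $k\in\IZ$ and $\rho/2\leq\sigma\leq3\rho/2$.}
Choose a maximal $1$-separated subset $(o_i)$ of the horosphere $\{h=k\}$. Partition $\{h\leq k\}$ into sets $X_i$ such that $d(x_k,o_i)\leq1$ for $x\in X_i$. By \eqref{eq:supp}, $m_k$ vanishes on $X_i\times X_j$ unless $d(o_i,o_j)\leq4$. Each index occurs in a bounded number of such pairs. So $\Theta_{s,k}$ is a sum of a bounded number of block diagonal kernels, and it suffices to estimate one block $X_i\times X_j$ with $d(o_i,o_j)\leq4$.

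By homogeneity we may apply lemma \ref{lem:sep} with $o_i$ as the base point for $\abs{\cdot}$, $\gamma$ and $\Psi_s$. For $x\in X_i\cup X_j$, the numbers $\abs{x}$ and $k-h(x)$ then differ by at most $5$. Hence $\Theta_{s,k}$ agrees on this block with $m_k\Psi_s$, up to multiplication by a bounded function of $x$ and a bounded function of $y$. By \eqref{eq:supp}, $\gamma\leq L_1+12$ at every point of the block where $m_k\neq0$. The claim follows from lemma \ref{lem:sep} with $L=L_1+12$, by summing over the finitely many pairs $(U,V)$.

\textbf{step 3: summation over $k$.} Let $\rho/2\leq\sigma<\rho$, and put $e_k(x)=e^{-z(k-h(x))}1_{\{k\geq h(x)\}}$. Then
\[
\varphi_s(d(x,y))=\sum_ke_k(x)e_k(y)\,\Theta_{s,k}(x,y),\qquad\sum_k\abs{e_k(x)}^2\leq\frac C\delta .
\]
So \eqref{eq:sum} gives $\cbnorm{\varphi_s}\leq C/\delta$.

We improve this when $\abs{z}\leq\rho/2$. On that disc, every finite submatrix of $\Theta_{s,k}$ is holomorphic in $s$, and its Schur norm is bounded by step 2. Since $\Theta_{\rho,k}=m_k$, the Schwarz lemma gives $\snorm{\Theta_{s,k}-m_k}\leq C\abs{z}$. For $\delta>0$, summation by parts gives
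\[
\sum_ke_k(x)e_k(y)\,m_k(x,y)=(1-e^{-2z})\sum_ke_k(x)e_k(y)\,\beta_k(x,y).
\]
Two applications of \eqref{eq:sum} now show that $\cbnorm{\varphi_s}\leq C\abs{z}/\delta$. Altogether,
\[
\cbnorm{\varphi_s}\leq C\,\frac{\min(1,\abs{\rho-s})}{\rho-\sigma}\leq C\omega(s)\qquad(\rho/2\leq\sigma<\rho).
\]
Both $\varphi_s$ and $\omega(s)$ are even in $s$, so only the strip $\abs{\sigma}\leq\rho/2$ remains. On its two boundary lines we have shown that $\cbnorm{\varphi_s}\leq C$. Finite submatrices of $\varphi_s(d(x,y))$ are bounded holomorphic functions on this strip. By the three lines theorem, $\cbnorm{\varphi_s}\leq C\leq C\omega(s)$ there as well.
\end{proof}

\begin{proof}[proof of theorem \ref{thm:main}]
The implication $(1)\Rightarrow(2)$ follows from lemma \ref{lem:W} and proposition \ref{prop:nec}. Lemma \ref{lem:besov} gives $(2)\Rightarrow(3)$, and lemma \ref{lem:atoms} gives $(3)\Rightarrow(4)$. If (4) holds, we integrate the estimate of lemma \ref{lem:upper} on each finite submatrix and obtain
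\[
\cbnorm{\varphi}\leq\abs{c}+C\int\omega\,d\abs{\mu}.
\]
This proves (1). Each implication came with a norm estimate, and $\abs{f(0)}=\abs{\varphi(0)}\leq\cbnorm{\varphi}$. So the four quantities are equivalent. Finally, $\varphi(r)\to c$ by dominated convergence.
\end{proof}

\section{Spherical functions and change of group}\label{sect:cons}

We end with three consequences of the main result.

\begin{theorem}\label{thm:sph}
For every $s\in\Sigma$,
\[
\omega(s)\leq\cbnorm{\varphi_s}\leq C\,\omega(s).
\]
\end{theorem}
\begin{proof}
The lower bound follows from lemma \ref{lem:rankone} and proposition \ref{prop:nec}. The upper bound is lemma \ref{lem:upper}.
\end{proof}

In particular, the norms $\cbnorm{\varphi_s}$ are bounded on every closed substrip of $\Sigma$. They stay bounded as $s\to\rho$ precisely when the approach is nontangential.

\begin{theorem}\label{thm:change}
Let $X$ and $X'$ be two rank one symmetric spaces of noncompact type, and put $\lambda=\rho'/\rho$. Then $Wf\mapsto W'(f(\lambda\,\cdot))$ is an isomorphism between their Banach spaces of radial multipliers. It sends $\varphi_s$ to the spherical function of $X'$ with parameter $\lambda s$.
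\end{theorem}
\begin{proof}
The function \eqref{eq:g} associated with $\rho'$ and $f(\lambda\,\cdot)$ is $g(\lambda\,\cdot)$. So the corresponding kernel \eqref{eq:H} is $\lambda H_f(\lambda\tau,\lambda\tau')$, and this operator is unitarily equivalent to $H_f$. Now apply theorem \ref{thm:main} to both spaces.
\end{proof}

The space of all completely bounded multipliers of $A(G)$ is the dual of the completion of $L^1(G)$ for the norm
\[
\norm{F}_Q=\sup\Bigl\{\Bigl\lvert\int_GF\psi\Bigr\rvert:\cbnorm{\psi}\leq1\Bigr\};
\]
see \cite{DH}. For bi-invariant functions, this norm can be read off from the spherical transform.

\begin{theorem}
For every $K$-bi-invariant $F\in L^1(G)$, the norm $\norm{F}_Q$ is equivalent to
\[
\sup_{s\in\Sigma}\ \frac1{\omega(s)}\Bigl\lvert\int_GF\varphi_s\Bigr\rvert ,
\]
with constants that depend only on $X$.
\end{theorem}
\begin{proof}
By theorem \ref{thm:sph}, the supremum is at most $C\norm{F}_Q$. Conversely, averaging a multiplier over $K\times K$ does not increase its norm or change its pairing with $F$. So it suffices to test $F$ against radial multipliers, and we use their representation (4) from theorem \ref{thm:main}. The integral term is bounded directly by the supremum. For the constant term, note that $\omega(\sigma)=1$ for real $\sigma\in\Sigma$ and that $\int F\varphi_\sigma\to\int F$ as $\sigma\to\rho$.
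\end{proof}

\begin{thebibliography}{LMSS}
\bibitem[ADY]{ADY} J.-Ph. Anker, E. Damek and C. Yacoub, \emph{Spherical analysis on harmonic $AN$ groups}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23 (1996), 643--679.
\bibitem[ACD]{ACD} F. Astengo, M. Cowling and B. Di Blasio, \emph{The Cayley transform and uniformly bounded representations}, J. Funct. Anal. 213 (2004), 241--269.
\bibitem[BF]{BF} M. Bo\.zejko and G. Fendler, \emph{Herz--Schur multipliers and completely bounded multipliers of the Fourier algebra of a locally compact group}, Boll. Un. Mat. Ital. A (6) 3 (1984), 297--302.
\bibitem[BP]{BP} M. Bo\.zejko and M. Picardello, \emph{Weakly amenable groups and amalgamated products}, Proc. Amer. Math. Soc. 117 (1993), 1039--1046.
\bibitem[Br]{Br} C. Brislawn, \emph{Kernels of trace class operators}, Proc. Amer. Math. Soc. 104 (1988), 1181--1190.
\bibitem[CR]{CR} R. Coifman and R. Rochberg, \emph{Representation theorems for holomorphic and harmonic functions in $L^p$}, Ast\'erisque 77 (1980), 11--66.
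\bibitem[Co]{Co} M. Cowling, \emph{Harmonic analysis on some nilpotent Lie groups (with application to the representation theory of some semisimple Lie groups)}, in: Topics in modern harmonic analysis, Ist. Naz. Alta Mat. Francesco Severi, Rome, 1983, 81--123.
\bibitem[CH]{CH} M. Cowling and U. Haagerup, \emph{Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one}, Invent. Math. 96 (1989), 507--549.
\bibitem[DH]{DH} J. De Canni\`ere and U. Haagerup, \emph{Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups}, Amer. J. Math. 107 (1985), 455--500.
\bibitem[HM]{HM} U. Haagerup and S. M\"oller, \emph{Radial multipliers on reduced free products of operator algebras}, J. Funct. Anal. 263 (2012), 2507--2528.
\bibitem[HSS]{HSS} U. Haagerup, T. Steenstrup and R. Szwarc, \emph{Schur multipliers and spherical functions on homogeneous trees}, Internat. J. Math. 21 (2010), 1337--1382.
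\bibitem[He]{He} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.
\bibitem[LMSS]{LMSS} N. Linial, S. Mendelson, G. Schechtman and A. Shraibman, \emph{Complexity measures of sign matrices}, Combinatorica 27 (2007), 439--463.
\bibitem[MS]{MS} T. Mei and M. de la Salle, \emph{Complete boundedness of heat semigroups on the von Neumann algebra of hyperbolic groups}, Trans. Amer. Math. Soc. 369 (2017), 5601--5622.
\bibitem[Mo]{Mo} C. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.
\bibitem[Oz]{Oz} N. Ozawa, \emph{Weak amenability of hyperbolic groups}, Groups Geom. Dyn. 2 (2008), 271--280.
\bibitem[Pe]{Pe} V. Peller, \emph{Hankel operators and their applications}, Springer, 2003.
\bibitem[Pi]{Pi} G. Pisier, \emph{Similarity problems and completely bounded maps}, second edition, Lecture Notes in Math. 1618, Springer, 2001.
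\bibitem[St]{St} T. Steenstrup, \emph{Fourier multiplier norms of spherical functions on the generalized Lorentz groups}, arXiv:0911.4977.
\bibitem[Ve]{Ve} I. Vergara, \emph{Radial Schur multipliers on some generalisations of trees}, arXiv:1803.06692.
\end{thebibliography}

\end{document}
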